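\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\title{Graphs of prescribed order and size having maximum Estrada index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and a real number $\beta>0$, let
$Z_\beta(G)=\tr\exp(\beta A(G))$, so that $Z_1(G)$ is the Estrada index.
The connected graphs of order $n$ and size $m$ with maximum Estrada index
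have been studied one value of $m-n$ at a time. We determine the maximizers
of $Z_\beta$ for all $n$, $m$ and $\beta$.

Every connected maximizer is obtained by joining a vertex either to a
quasi-complete graph or to a star, each padded with isolated vertices.
If the spectral radius of the first graph is at least that of the second,
the first is the unique maximizer for every $\beta$. Otherwise the maximizer
changes exactly once as $\beta$ increases. Without the connectedness
requirement, the quasi-complete graph is always the unique maximizer.
Letting $\beta\to\infty$ recovers the maximum in the Brualdi--Solheid problem,
recently obtained by Stevanovi\'c with computer assistance. Our proofs use no
computer verification.

We use two tools. The first compares values of $Z_\beta$ through the inverse
Laplace transform of a single rational function. The second bounds a
threshold graph by a quintic polynomial that depends linearly on two
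statistics of its Ferrers matrix.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph of order $n$ with adjacency matrix $A(G)$
and eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$. Its \emph{spectral
radius} is $\rho(G)=\lambda_1(G)$. For $\beta>0$, put
\[
 Z_\beta(G)=\tr\exp(\beta A(G))=\sum_{i=1}^n\exp(\beta\lambda_i(G)).
\]
The number $Z_1(G)$ is the \emph{Estrada index}~\cite{Estrada}, and
$\log(Z_1(G)/n)$ is the \emph{natural connectivity}, a measure of network
robustness~\cite{Wu}. In general, $Z_\beta(G)$ is the partition function of
$G$ at inverse temperature $\beta$~\cite{EH}.

We write $\mathcal G_{n,m}$ for the set of graphs with $n$ vertices and $m$
edges, and $\mathcal C_{n,m}$ for the set of connected ones. A graph is
\emph{$\beta$-maximal} in one of these sets if it maximizes $Z_\beta$ there.
Isomorphic graphs are identified.

The extremal problem for the Estrada index goes back to de la Pe\~na, Gutman
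and Rada~\cite{PGR}. They bounded $Z_1$ in terms of $n$ and $m$, and
conjectured that the star is the maximizer among trees. This was confirmed by
Deng~\cite{Deng} and by Das and Lee~\cite{DL}. Later work treated unicyclic
graphs~\cite{DZ}, bicyclic graphs~\cite{WFW}, tricyclic graphs~\cite{ZTQ} and
tetracyclic graphs~\cite{JJM}. These papers concern $\beta=1$ and
$m\le n+3$. We know of no earlier solution for general $m$.

Since $\beta^{-1}\log Z_\beta(G)\to\rho(G)$ as $\beta\to\infty$, the problem
contains two classical questions as limiting cases. The maximum of $\rho$ on
$\mathcal G_{n,m}$ was conjectured by Brualdi and Hoffman~\cite{BH} and
established by Rowlinson~\cite{Row}. The maximum on $\mathcal C_{n,m}$ was
asked for by Brualdi and Solheid~\cite{BS} in 1986. After partial results,
including those of Bell~\cite{Bell} and Damnjanovi\'c~\cite{Dam}, it was
determined in 2026 by Stevanovi\'c~\cite{Stev}, whose proof relies on exact
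computer certificates. These theorems control only the largest eigenvalue.
For a fixed $\beta$, all the eigenvalues contribute, and the maximizer can be
different.

We now describe the candidates, using $\vee$ for the join and $\sqcup$ for
the disjoint union. Write an integer $e\ge0$ as
\[
 e=\binom r2+p,\qquad 0\le p<r.
\]
The \emph{quasi-complete graph} $R_e$ is $K_r$ if $p=0$. Otherwise it is
$K_r$ together with one further vertex of degree $p$. Let $R_{N,e}$ be $R_e$
padded with isolated vertices to order $N$. For $e=m-n+1$, we follow the
notation of~\cite{Stev} and put
\[
 D_{n,e}=K_1\vee R_{n-1,e},\qquad
 V_{n,e}=K_1\vee\bigl(K_{1,e}\sqcup(n-e-2)K_1\bigr).
\]
Both graphs lie in $\mathcal C_{n,m}$, the second being defined only for
$n\ge e+2$.

\medskip
\noindent\textbf{Problem 1.}
Given $n$, $m$ and $\beta>0$, which graphs are $\beta$-maximal in
$\mathcal C_{n,m}$, and which in $\mathcal G_{n,m}$?

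\medskip
The following three theorems answer this completely.

\begin{theorem}\label{thm:1}
Let $n\ge2$, $n-1\le m\le\binom n2$ and $e=m-n+1$. For every $\beta>0$, every
$\beta$-maximal graph in $\mathcal C_{n,m}$ is $D_{n,e}$ or $V_{n,e}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $n,m,e$ be as in Theorem~\ref{thm:1}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\le e+1$, or if $\rho(D_{n,e})\ge\rho(V_{n,e})$, then $D_{n,e}$ is
the unique $\beta$-maximal graph in $\mathcal C_{n,m}$ for every $\beta>0$.
\item Otherwise the equation $Z_\beta(D_{n,e})=Z_\beta(V_{n,e})$ has exactly
one positive solution $\beta^*$. The unique $\beta$-maximal graph is
$D_{n,e}$ for $\beta<\beta^*$ and $V_{n,e}$ for $\beta>\beta^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:3}
For $0\le m\le\binom n2$ and every $\beta>0$, the unique $\beta$-maximal
graph in $\mathcal G_{n,m}$ is $R_{n,m}$.
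\end{theorem}

\begin{remark}
By~\cite{BS,Dam}, case (ii) occurs exactly when $e\ge4$ and $n$ exceeds an
explicit algebraic number $\omega_e$; for example, $\omega_6=80$
(see~\cite{Stev}). In that case, for $\beta<\beta^*$, the graph of maximum
spectral radius is not $\beta$-maximal.
\end{remark}

\begin{remark}
Letting $\beta\to\infty$ in Theorems~\ref{thm:1} and~\ref{thm:3} gives the
maximum values of $\rho$ found in~\cite{Stev} and~\cite{Row}, though not the
uniqueness statements proved there. Neither theorem is used in our proofs.
Also, for $z>n-1$,
\[
 \sum_i\frac1{z-\lambda_i(G)}=\int_0^\infty\exp(-z\beta)Z_\beta(G)\,d\beta .
\]
Hence the graphs in Theorems~\ref{thm:2}(i) and~\ref{thm:3} uniquely
maximize this resolvent trace as well.
\end{remark}

Several ingredients have precedents. The reduction to threshold graphs uses
the Kelmans transformation, whose spectral effects were studied by
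Csikv\'ari~\cite{Csi}. Lazy walks were applied to threshold graphs
in~\cite{CDSW}. For the signless Laplacian, Wang, Ge, Gong and
Yuan~\cite{WGGY} compare threshold graphs with equal block totals through one
scalar function. They also carry the characteristic polynomial and the
coronal~\cite{MM} along the creation word. We use adjacency versions of both
devices. Fractional complete split graphs, which serve as intermediate bounds
below, also appear in~\cite{Stev}.

Section~\ref{sec:2} fixes the notation and develops the two tools.
Section~\ref{sec:3} states the structural lemmas and spectral estimates.
The theorems are deduced from them in Section~\ref{sec:4}, and the lemmas
are proved in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

We fix $\beta>0$ and write $Z$ for $Z_\beta$. Put
$\phi_G=\det(\lambda I-A(G))$, and let $\one$ denote an all-ones vector. We
use eigenvalue interlacing for induced subgraphs and for quotient
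matrices~\cite{Hae}.

A \emph{threshold graph} is built from the empty graph by repeatedly adding
an isolated vertex (symbol $0$) or a dominating vertex (symbol $1$). The
sequence of symbols is a \emph{creation word}. Equivalently, the graph has no
induced $2K_2$, $P_4$ or $C_4$. Equivalently again, its vertices can be split
into a clique and an independent set whose neighborhoods are
nested~\cite{MP}. A connected threshold graph of order at least two has the
form $K_1\vee H$ with $H$ threshold.

Let $H$ be a threshold graph with $N$ vertices and $e$ edges. A split as
above whose clique has $b$ vertices is called a \emph{$b$-split}. Put
\[
 L=N-b,\qquad E=e-\binom b2,
\]
and write $L_b,E_b$ when $b$ must be displayed. The edges between the two
parts form a $b\times L$ Ferrers matrix $F$ with $E$ ones. Let
$c_1\ge\dots\ge c_L$ be its column sums and $d_1\ge\dots\ge d_b$ its row
sums, and set
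\[
 X=\sum_l c_l^2,\qquad Y=\sum_i d_i^2 .
\]
The split is \emph{reduced} if all $c_l\le b-1$. A reduced split always
exists, because a vertex whose column is full can be moved into the clique.

Two Ferrers matrices have special roles. Suppose that $1\le E\le bL$, and
write
\[
 E=sb+t,\qquad 0\le t<b,\qquad h=b-t .
\]
Let $H_b$ be the graph with column sums $b,\dots,b,t,0,\dots,0$, and put
$Q_b=K_1\vee H_b$. Its statistics are
\[
 X_Q=bE-th,\qquad Y_Q=(s+1)E-hs=\frac{E^2+th}{b}.
\]
If $L\ge E$, let $P_b=K_1\vee H$, where $H$ has $E$ columns of sum one. Its
statistics are $(X,Y)=(E,E^2)$. Throughout, we abbreviate
\[
 \mu=\lambda(\lambda+1),\quad x=\lambda+1-b,\quad y=\mu-L,\quad
 w=\mu-E,\quad v=\lambda^2-N .
\]

\subsection{The kernel comparison}

Let $u=\sum_{k\ge0}u_k\lambda^{-k}$ be analytic at infinity, with real
coefficients. Its \emph{kernel} is the entire function
\[
 u^\vee(\tau)=\sum_{k\ge1}\frac{u_k\tau^{k-1}}{(k-1)!}
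 =\frac1{2\pi i}\oint u(\lambda)\exp(\tau\lambda)\,d\lambda,
\]
where the integral is over a large circle. Write $u\succeq0$ if $u_0\ge0$ and
$u^\vee\ge0$ on $[0,\infty)$. Write $u\succeq\tilde u$ if
$u-\tilde u\succeq0$. With $*$ denoting convolution on $[0,\infty)$, we have
\[
 (u\tilde u)^\vee=u_0\tilde u^\vee+\tilde u_0u^\vee+u^\vee*\tilde u^\vee .
\]
So the property $u\succeq0$ is preserved by sums, products, and series that
converge uniformly near infinity. In particular, if $u\succeq0$ and $u_0=0$,
then $1/(1-u)\succeq0$ and $-\log(1-u)\succeq u$, and both expressions are
monotone in $u$. For real $\sigma\le\theta$, we have
\begin{equation}\label{eq:basic}
 \frac1{\lambda-\theta}\succeq0,\qquad
 \frac{\lambda-\sigma}{\lambda-\theta}\succeq0 .
\end{equation}

For a real rational function $\phi=\prod_i(\lambda-\theta_i)^{m_i}$ with
$m_i\in\mathbb Z$, put $Z(\phi)=\sum_im_i\exp(\beta\theta_i)$. Thus
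$Z(\phi_G)=Z(G)$, and we identify $G$ with $\phi_G$ when convenient.

\begin{lemma}\label{lem:compare}
Let $\phi,\psi$ be such functions, of equal degree. Then
\[
 Z(\psi)-Z(\phi)=\beta\,[\log(\phi/\psi)]^\vee(\beta).
\]
If $(\phi-\psi)/\phi\succeq0$, then $Z(\phi)\le Z(\psi)$. The inequality is
strict if $(\phi-\psi)/\phi=u/\lambda$ with $u\succeq0$ and $u\ne0$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^{-k}$ in $\log(\phi/\psi)$ is $1/k$ times the
difference of the $k$th power sums of the roots of $\psi$ and $\phi$. This
gives the identity. If $(\phi-\psi)/\phi\succeq0$, then
$\log(\phi/\psi)\succeq(\phi-\psi)/\phi$. Finally,
$(u/\lambda)^\vee(\beta)=u_0+\int_0^\beta u^\vee>0$, since $u^\vee$ is
analytic.
\end{proof}

The next lemma handles pairs of polynomials for which the sign of the
comparison depends on $\beta$.

\begin{lemma}\label{lem:pencil}
Let $f_0$ be a monic real quintic, and let
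$\delta=(\lambda-\sigma)(\lambda-\sigma')$ with $\sigma,\sigma'$ real. Put
$f_\tau=f_0-\tau\delta$. Suppose that, for every $\tau\in(\tau_0,\tau_1)$,
all roots of $f_\tau$ are real and at least two of them are at least
$\sigma$. Then
\[
 Z(f_\tau)<\max\{Z(f_{\tau_0}),Z(f_{\tau_1})\}\qquad(\tau_0<\tau<\tau_1).
\]
\end{lemma}

\begin{proof}
Fix $\tau\in(\tau_0,\tau_1)$ and put $\eta=(\delta/f_\tau)^\vee$. By
Lemma~\ref{lem:compare},
\[
 \frac{d}{d\tau}Z(f_\tau)=\beta\,\eta(\beta),\qquad
 \frac{d^2}{d\tau^2}Z(f_\tau)=\beta\,(\eta*\eta)(\beta).
\]
Let $\theta_1\ge\theta_2\ge\sigma$ be the two largest roots of $f_\tau$. The
kernel of $(\lambda-\sigma)/((\lambda-\theta_1)(\lambda-\theta_2))$ is
\[
 z\longmapsto\exp(\theta_1z)\Bigl(1+(\theta_2-\sigma)
 \int_0^z\exp((\theta_2-\theta_1)\zeta)\,d\zeta\Bigr).
\]
The second factor is positive and concave, so this kernel is log-concave on
$[0,\infty)$. The kernel $k$ of $(\lambda-\sigma)/f_\tau$ is its convolution
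with three exponentials. Convolution preserves log-concavity~\cite{Ibr}, so
$k$ is positive and log-concave on $(0,\infty)$. Since $k$ is analytic and
$k(0)=0$, the quotient $k'/k$ is strictly decreasing there. Hence
$\eta=k'-\sigma'k$ has at most one positive zero.

If $\eta(\beta)=0$, then $\eta$ has constant nonzero sign on $(0,\beta)$, and
so $(\eta*\eta)(\beta)>0$. Thus every interior critical point of $Z(f_\tau)$
is a strict local minimum, and the lemma follows.
\end{proof}

We shall also compare spectra directly. Let $\phi,\psi$ be monic real-rooted
polynomials of equal degree whose roots have the same sum and the same sum
of squares. Let $\xi(\tau)$ be the number of roots of $\phi$ exceeding $\tau$
minus the number of roots of $\psi$ exceeding $\tau$. Then
\begin{equation}\label{eq:shift}
 Z(\phi)-Z(\psi)=\beta\int\xi(\tau)\exp(\beta\tau)\,d\tau,\qquad
 \int\xi(\tau)\,d\tau=\int\tau\,\xi(\tau)\,d\tau=0 .
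\end{equation}

\subsection{A quintic bound for threshold graphs}

Fix $N,e,b$ with $E,L\ge0$. Define
\begin{equation}\label{eq:g}
 g=xy-\mu-2E=xv-2e=(\lambda-b)y-L-2E .
\end{equation}
For real $X,Y\ge0$, define
\begin{equation}\label{eq:f}
 f(X,Y)=xyw-Xy-Yx-(\mu^2+E\mu+E^2)=wg-3E^2-Xy-Yx,
\end{equation}
\[
 \Phi_b(X,Y)=\lambda^{L-2}(\lambda+1)^{b-2}f(X,Y),\qquad
 z_b(X,Y)=Z(\Phi_b(X,Y)).
\]
The polynomials $x,y,v,w$ are real-rooted. Expanding $1/g$ as a geometric
series from the last two forms in~\eqref{eq:g}, and using~\eqref{eq:basic},
we obtain
\begin{equation}\label{eq:good}
 u/g\succeq0\quad\text{for }u\in\{1,\ \lambda,\ \lambda-b,\ x,\ y,\ v,\
 \lambda x,\ g\},\qquad\text{and hence}\quad wg/f\succeq0 .
\end{equation}
In particular, $\partial z_b/\partial Y=\beta(x/f)^\vee(\beta)\ge0$.

\begin{proposition}\label{prop:model}
Let $H$ have a $b$-split with statistics $X,Y$, and let $G=K_1\vee H$.
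\begin{enumerate}[label=\textup{(\roman*)}]
\item If all nonzero columns of $F$ are equal, then $\phi_G=\Phi_b(X,Y)$.
\item If $Y'\ge Y$ and $XY'\ge E^3$, then $Z(G)\le z_b(X,Y')$.
\item $Z(H)\le Z\bigl(\lambda^{L-1}(\lambda+1)^{b-2}(xw-X)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=FF\T$, $d=\det(I-M/\mu)$, and
\[
 \psi_1=\sum_{k\ge1}\frac{\one\T M^k\one}{\mu^k},\qquad
 \psi_2=\sum_{k\ge1}\frac{\one\T(F\T F)^k\one}{\mu^k},\qquad
 \psi_3=\sum_{k\ge0}\frac{\one\T M^kF\one}{\mu^{k+1}} .
\]
Let $B=\begin{psmallmatrix}-I&F\\F\T&0\end{psmallmatrix}$. Let $U$ have as
its columns the indicator vectors $u_1,u_2$ of the clique and the independent
set. Then $A(H)=B+u_1u_1\T$ and
$\det(\lambda I-B)=\lambda^L(\lambda+1)^bd$, while
\[
 U\T(\lambda I-B)^{-1}U=
 \begin{pmatrix}(b+\psi_1)/(\lambda+1)&\psi_3\\
 \psi_3&(L+\psi_2)/\lambda\end{pmatrix}.
\]
Eliminating the dominating vertex gives
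$\phi_G=\lambda\det(\lambda I-B-UCU\T)$, where
$C^{-1}=\begin{psmallmatrix}1&-1\\-1&\lambda+1\end{psmallmatrix}$. The matrix
determinant lemma now yields
\begin{align*}
 \phi_H&=\lambda^L(\lambda+1)^{b-1}x\,d\,(1-\psi_1/x),\\
 \phi_G&=\lambda^{L-1}(\lambda+1)^{b-1}xy\,d\,(1-\psi_1/x)(1-\psi_2/y)(1-\Omega),
\end{align*}
where
\[
 \Omega=\frac1x\cdot\frac\mu y\cdot
 \frac{(1+\psi_3)^2}{(1-\psi_1/x)(1-\psi_2/y)} .
\]

The eigenvalues of $M$ are nonnegative and have sum $E$. Also,
$\one\T M^kF\one\le E^{k+1}$, because a walk of length $2k+1$ in the
bipartite graph of $F$ is determined by its odd-numbered edges. Consequently,
\[
 -\log d\preceq-\log(w/\mu),\qquad \psi_1\preceq X/w,\qquad
 \psi_2\preceq Y/w\preceq Y'/w,\qquad \psi_3\preceq E/w .
\]
We have $1/x,\ 1/y,\ \mu/y\succeq0$. By Lemma~\ref{lem:compare}, replacing
$d,\psi_1,\psi_2,\psi_3$ by $w/\mu$, $X/w$, $Y'/w$, $E/w$ therefore does not
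decrease $Z(\phi_H)$ or $Z(\phi_G)$. For $\phi_H$, this proves (iii).

The replacement turns $\phi_G$ into $\lambda^{L-2}(\lambda+1)^{b-2}\hat f$,
where
\[
 \hat f=\frac{(xw-X)(yw-Y')-\mu^3}{w}=f(X,Y')+\frac{XY'-E^3}{w}.
\]
The product form shows that $1/\hat f\succeq0$. So
$(\hat f-f(X,Y'))/\hat f\succeq0$ when $XY'\ge E^3$, which proves (ii). In
case (i), the replacement with $Y'=Y$ changes nothing, and $XY=E^3$.
\end{proof}

\begin{definition}
A function $\phi$ has \emph{$b$-parameters} $(X,Y)$ if
$Z(\phi)\le z_b(X,Y')$ whenever $Y'\ge Y$ and $XY'\ge E^3$.
\end{definition}

Thus $K_1\vee H$ has as $b$-parameters the statistics of any $b$-split of
$H$. For $1\le E\le bL$, put $a=\min\{E,L\}$ and
\[
 S_b=\Phi_b(bE,E^2/b),\qquad W_b=\Phi_b(E^2/a,aE).
\]
These correspond to rectangles of area $E$ with largest possible height and
largest possible width, respectively. The sides need not be integers. If
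$L\ge E$, then $W_b=\phi_{P_b}$. We shall need the identity
\begin{equation}\label{eq:S}
 S_{b-1}=\Phi_b\bigl((b-1)E_b,\ E_b^2/(b-1)\bigr).
\end{equation}
When $E_b/(b-1)$ is an integer between $0$ and $L_b$, both sides are the
characteristic polynomial of the same graph, by
Proposition~\ref{prop:model}(i). After the powers of $\lambda$ and
$\lambda+1$ are cancelled, both sides are polynomials in $E_b$ and $L_b$.
Hence \eqref{eq:S} holds in general.

Finally, we compute $\phi_{H_b}$ and $\phi_{Q_b}$. Let
$\Gamma=\one\T(\lambda I-A)^{-1}\one$ be the coronal. For a creation word
with $i$ zeros and $k$ ones, write $\phi=\lambda^i(\lambda+1)^kT$ and
$T^*=\lambda(1+\Gamma)T$. A symbol $0$ multiplies $\phi$ by $\lambda$ and
adds $1/\lambda$ to $\Gamma$. A symbol $1$ multiplies $\phi$ by
$\lambda-\Gamma$, and it multiplies
$\phi(1+\Gamma)=\det(\lambda I-A+\one\one\T)$ by $\lambda+1$. So, starting
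from $(T^*,T)=(\lambda,1)$, the two symbols act by
\[
 0:\ (T^*,T)\mapsto(T^*+T,\,T),\qquad 1:\ (T^*,T)\mapsto(T^*,\,T-T^*/\mu).
\]
The word of $H_b$ is $0^s1^h01^t0^{L-s-1}$, read as $0^s1^b0^{L-s}$ when
$t=0$. We obtain
\begin{align}
 \phi_{H_b}&=\lambda^{L-2}(\lambda+1)^{b-2}
   \bigl[\mu(\mu-b\lambda-E)+th(\lambda+s)\bigr],\label{eq:Hb}\\
 \phi_{Q_b}&=\lambda^{L-3}(\lambda+1)^{b-2}f_Q,\notag\\
 f_Q&=\mu\bigl[y(\mu-b\lambda-E)-\lambda\mu-E\lambda-Y_Q\bigr]
   +th(\lambda+s)(y+s+1).\label{eq:Qb}
\end{align}

\section{Structural lemmas and spectral estimates}\label{sec:3}

This section lists the facts needed for the main argument. Their proofs are
postponed to Section~\ref{sec:5}. When $\mathcal C_{n,m}$ is under
discussion, we take $N=n-1$ and $e=m-N$. Thus $Q_b$ and $P_b$ belong to
$\mathcal C_{n,m}$ whenever they are defined.

\begin{lemma}\label{lem:threshold}
Every $\beta$-maximal graph in $\mathcal G_{n,m}$ or in $\mathcal C_{n,m}$ is
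a threshold graph.
\end{lemma}

The next lemma locates the point $(X,Y)$. For $b\ge3$ and
$b\le E\le b(b-1)$, put
\[
 X_0=(b-1)E-t\max\{h-s-1,0\},\qquad \kappa=E^2/X_0,
\]
\[
 \mathcal T_b=\{(X,Y):\ E\le X\le X_0,\ \ Y\le E^2-\kappa(X-E)\}.
\]

\begin{lemma}\label{lem:ferrers}
Let $F$ be a $b\times L$ Ferrers matrix with $E\ge1$ ones, and let
$a=\min\{E,L\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\begin{equation}\label{eq:box}
 \frac{E^2}a\le X\le bE,\qquad \frac Xb+\frac Ya\le E+\frac{E^2}{ab}.
\end{equation}
If $X=E^2/a$, then all nonzero columns are equal.
\item If $c_1\le b-1$ and $F$ has at least two nonzero columns, then $X<X_Q$
and $X_Q-X\ge ths/(b-1)$.
\item Let $b\ge3$ and $b\le E\le b(b-1)$. Then $(X,Y)\in\mathcal T_b$ if
$c_1\le b-1$. The same holds if the nonzero column sums are $b,1,\dots,1$
with at least $b$ ones.
\end{enumerate}
\end{lemma}

We next give a criterion for $Q_b$ to exceed the quintic bound.

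\begin{lemma}\label{lem:Q}
Let $b\ge2$, $1\le E\le bL$ and $X,Y\ge0$. If
\[
 X<X_Q,\qquad X_Q-X\ge\frac{ths}{b-1},\qquad X+Y\le X_Q+Y_Q,
\]
then $z_b(X,Y)<Z(Q_b)$.
\end{lemma}

The following two lemmas push a Ferrers matrix toward an extreme shape. The
first allows fractional shapes and will be used when $E>b(b-1)$. The second
produces actual graphs when $E\le b(b-1)$.

\begin{lemma}\label{lem:far}
Let $b\ge2$ and $1\le E\le bL$. If $\phi$ has $b$-parameters $(X,Y)$ that
satisfy~\eqref{eq:box} and $E^2/a<X<bE$, then
\[
 Z(\phi)<\max\{Z(W_b),Z(S_b)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:near}
Let $b\ge3$, $b\le E\le b(b-1)$ and $E\le bL$. Suppose that $\phi$ has
$b$-parameters $(X,Y)\in\mathcal T_b$. If $L\le E$, then $Z(\phi)<Z(Q_b)$. If
$L>E$ and $X>E$, then $Z(\phi)<\max\{Z(P_b),Z(Q_b)\}$.
\end{lemma}

The last two lemmas are comparisons with $D_{n,e}$.

\begin{lemma}\label{lem:W}
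If $b\ge3$ and $L\le E<bL$, then $Z(W_b)<\max\{Z(S_b),Z(D_{n,e})\}$.
\end{lemma}

\begin{lemma}\label{lem:second}
If $e\ge3$ and $n\ge e+2$, then $\lambda_2(D_{n,e})>\lambda_2(V_{n,e})\ge0$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:4}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}
If $e\ge6$, let $\mathcal I$ be the set of integers $b\ge2$ with
$b(b-1)<E_b\le bL_b$. If $e\le5$, let $\mathcal I$ be empty. Consider the
finite family consisting of the graphs in $\mathcal C_{n,m}$ and the
functions $S_b$ with $b\in\mathcal I$. Let $Z^*$ be the maximum of $Z$ on
this family, and let $\phi$ be any member attaining it. It suffices to show
that $\phi$ is the graph $D_{n,e}$ or the graph $V_{n,e}$.

For $b\in\mathcal I$, the equality $W_b=\phi_{P_b}$ and Lemma~\ref{lem:W}
give, respectively,
\begin{equation}\label{eq:Wbound}
 Z(W_b)\le Z^*\ \text{ if }L\ge E,\qquad
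 Z(W_b)<Z^*\ \text{ if }b\ge3\text{ and }L\le E<bL .
\end{equation}

Suppose first that $\phi$ is a graph. By Lemma~\ref{lem:threshold}, it is
$K_1\vee H$ with $H$ threshold. Take a reduced $b$-split of $H$. If $b\le2$,
the graph is $V_{n,e}$. If $F$ has at most one nonzero column, the graph is
$D_{n,e}$. Assume that neither holds.

If $E<b$, then $s=0$, $X<X_Q=E^2$ and $Y_Q=E$. Two distinct cells cannot
share both a row and a column, so $Y\le Y':=E^2+E-X$. Moreover,
$XY'\ge E^3$, because $E\le X\le E^2$. Proposition~\ref{prop:model} and
Lemma~\ref{lem:Q} then give $Z(\phi)<Z(Q_b)$, a contradiction. Thus $E\ge b$,
and in particular $e\ge6$.

Suppose next that $\phi=S_{b-1}$ with $b-1\in\mathcal I$. By~\eqref{eq:S} and
the monotonicity of $z_b$ in $Y$, it has $b$-parameters
\[
 (X,Y)=\bigl((b-1)E,\ E^2/(b-1)\bigr).
\]
The definition of $\mathcal I$ gives $(b-2)^2\le E\le(b-1)L$. Together with
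$e\ge6$, this implies $E\ge b$. Since $a\ge E/(b-1)$, the
inequalities~\eqref{eq:box} hold.

In both situations, therefore, $\phi$ has $b$-parameters
satisfying~\eqref{eq:box}, with
\[
 b\ge3,\qquad b\le E\le(b-1)L,\qquad X\le(b-1)E .
\]
We claim that $L>E$ and $X=E$.

\smallskip
\noindent\textbf{Case 1. $E>b(b-1)$.}
Here $b\in\mathcal I$. If $X>E^2/a$, then Lemma~\ref{lem:far}
and~\eqref{eq:Wbound} give $Z(\phi)<Z^*$. So $X=E^2/a$. Then $Y\le aE$
by~\eqref{eq:box}, and $Z(\phi)\le Z(W_b)$. Now \eqref{eq:Wbound} forces
$L>E$, and hence $X=E$.

\smallskip
\noindent\textbf{Case 2. $E\le b(b-1)$.}
If $(X,Y)\in\mathcal T_b$, the claim follows from Lemma~\ref{lem:near}. This
covers every graph, by Lemma~\ref{lem:ferrers}(iii). It also covers $S_{b-1}$
when $X_0=(b-1)E$.

It remains to exclude $\phi=S_{b-1}$ with $1\le t\le b-s-2$. In that case
\[
 (b-2)^2\le E\le s(b-1)+b-2,
\]
which forces $s=b-3$ and $t=1$. As $s\ge1$, we have $b\ge4$. Now
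$E=b^2-3b+1$, and
\[
 X_Q-X=b^2-4b+2>b-3=\frac{ths}{b-1},\qquad
 Y-Y_Q=\frac{b-2}{b-1}(X_Q-X).
\]
Lemma~\ref{lem:Q} gives $Z(\phi)<Z(Q_b)$, a contradiction. This proves the
claim.

\smallskip
Since $X=E<(b-1)E$, the member $\phi$ is a graph, namely $P_b$, and
$L>E\ge b$. Move to the independent set a clique vertex that has no neighbor
there. This gives a $b'$-split with $b'=b-1$, whose nonzero column sums are
$b',1,\dots,1$ with $E$ ones. Its data are $E'=E+b'$ and $L'=L+1$. The
nonzero columns are not all equal, so its statistic $X'$ satisfies
\[
 E'\le E'^2/\min\{E',L'\}<X'<b'E' .
\]

If $E'\le b'(b'-1)$, then $b'\ge3$, and Lemmas~\ref{lem:ferrers}(iii)
and~\ref{lem:near} give $Z(\phi)<Z^*$. Otherwise $b'\in\mathcal I$. We have
$E'<b'L'$, and if $b'=2$, then $L'\ge E'$. So \eqref{eq:Wbound} gives
$Z(W_{b'})\le Z^*$, and Lemma~\ref{lem:far} again gives $Z(\phi)<Z^*$. This
contradiction completes the proof.
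\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}
Write $D=D_{n,e}$ and $V=V_{n,e}$. If $n\le e+1$, then $V$ does not exist. If
$e\le2$ and $V$ exists, then $V=D$. By Theorem~\ref{thm:1}, it remains to
compare $D$ with $V$ for $e\ge3$ and $n\ge e+2$.

Apply~\eqref{eq:shift} to $\phi_D$ and $\phi_V$. The graph $V$ has an
independent set of size $n-2$, so it has at most two positive and at most two
negative eigenvalues. Since $D$ contains $K_4$, we have
$\lambda_{n-1}(D)<0$. Put $\tau_1=\lambda_n(V)$ and
$\tau_2=\max\{\tau_1,\lambda_{n-1}(D)\}$. Counting eigenvalues, and using
Lemma~\ref{lem:second} on the fourth interval, we find the following signs:
\[
\begin{array}{c|ccccc}
 \tau&(-\infty,\tau_1)&(\tau_1,\tau_2)&(\tau_2,0)&(0,\rho(D))&(\rho(D),\infty)\\
 \hline
 \xi(\tau)&\le0&\ge0&\le0&\ge0&\le0
\end{array}
\]
Moreover, $\xi>0$ on $(\lambda_2(V),\lambda_2(D))$.

Let $\Xi(\beta)=\int\xi(\tau)\exp(\beta\tau)\,d\tau$. By Laguerre's rule of
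signs~\cite[Part~V]{PS}, the number of real zeros of $\Xi$, counted with
multiplicity, is at most the number of sign changes of $\xi$. If $R_e$ has
$\nu$ triangles, then $\nu>0$ and
\[
 \beta\,\Xi(\beta)=Z_\beta(D)-Z_\beta(V)=\nu\beta^3+O(\beta^4).
\]
Thus $\Xi$ has a double zero at $0$ and is positive for small $\beta>0$.

If $\rho(D)\ge\rho(V)$, then $\xi$ vanishes on the last interval. It has at
most three sign changes, and $\Xi(\beta)>0$ for large $\beta$. The number of
positive zeros of $\Xi$ is then even and at most one, so there are none.

If $\rho(D)<\rho(V)$, then $\xi$ has at most four sign changes, and
$\Xi(\beta)<0$ for large $\beta$. The number of positive zeros is then odd
and at most two, so there is exactly one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{proof}
Here we take $N=n$ and $e=m$. Let $H$ be $\beta$-maximal. By
Lemma~\ref{lem:threshold}, it has a reduced $b$-split. If $F$ has at most one
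nonzero column, then $H=R_{n,m}$.

Otherwise, Lemma~\ref{lem:ferrers}(ii) shows that $\alpha=X_Q-X$ is positive
and that $(b-1)\alpha\ge ths$. We have
\[
 \lambda(xw-X)-\bigl[\mu(\mu-b\lambda-E)+th(\lambda+s)\bigr]
 =\alpha x+\bigl((b-1)\alpha-ths\bigr).
\]
Both $x/(xw-X)$ and $1/(xw-X)$ are $\succeq0$. Hence
Proposition~\ref{prop:model}(iii), equation~\eqref{eq:Hb} and
Lemma~\ref{lem:compare} give $Z(H)<Z(H_b)$, a contradiction.
\end{proof}

\section{Proofs of the results in Section \ref{sec:3}}\label{sec:5}

\subsection{Proof of Lemma \ref{lem:threshold}}

\begin{proof}
Suppose that $G$ is not threshold. An induced $P_4$, $C_4$ or $2K_2$ provides
vertices $i,j,i',j'$ with $i'\in N(i)\setminus N[j]$ and
$j'\in N(j)\setminus N[i]$. If $G$ is connected, we can arrange that $i$ and
$j$ are at distance at most two. Indeed, in a $P_4$ or $C_4$ we can choose
them adjacent, and a connected graph with no induced $P_4$ has diameter at
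most two.

Let $G'$ be the Kelmans transform of $G$, obtained by replacing each edge
$jk$ with $k\in N(j)\setminus N[i]$ by $ik$. It has the same order and size
as $G$, and it is connected if $G$ is.

In the standard basis, replace the vectors $\mathbf e_i,\mathbf e_j$ by
$\mathbf e_\pm=(\mathbf e_i\pm\mathbf e_j)/\sqrt2$. Let $B$ and $B'$ be the
matrices of $A(G)+I$ and $A(G')+I$ in the new basis. Write $A(G)=(a_{kl})$.
The diagonal entries of $B$ at $\mathbf e_\pm$ are $1\pm a_{ij}\ge0$, and the
entry between $\mathbf e_+$ and $\mathbf e_-$ is zero. The entry between
$\mathbf e_\pm$ and another vertex $k$ is $(a_{ik}\pm a_{jk})/\sqrt2$.
Therefore $B'$ is the entrywise absolute value of $B$, and
$\tr B^l\le\tr B'^l$ for all $l$.

The inequality is strict for $l=4$, because the closed walk
$\mathbf e_-,i',\mathbf e_+,j',\mathbf e_-$ has negative weight in $B$. Since
$Z(G)=\exp(-\beta)\sum_l\beta^l\tr B^l/l!$, we get $Z(G)<Z(G')$.
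\end{proof}

\subsection{Proof of Lemma \ref{lem:ferrers}}

\begin{proof}
\textbf{(i)} There are at most $a$ nonzero columns, so we may regard $F$ as a
$b\times a$ matrix. The lower bound on $X$ and its equality case follow from
the Cauchy--Schwarz inequality. The upper bound is clear. The last inequality
is the standard identity
\[
 E-\frac Xb-\frac Ya+\frac{E^2}{ab}
 =\sum_{i,l}\Bigl(F_{il}-\frac{d_i}a-\frac{c_l}b+\frac E{ab}\Bigr)^2\ge0 .
\]

For the other parts we need the following fact. Let $n_1,\dots,n_k$ be
integers in $[1,c-1]$, and let $\tau$ be the distance from their sum to the
nearest multiple of $c$. Then
\begin{equation}\label{eq:mod}
 \sum_ln_l(c-n_l)\ge\tau(c-\tau)+(k-1)\tau .
\end{equation}
If $k\ge\tau$, the left side is at least
$k(c-1)\ge\tau(c-1)+(k-\tau)\tau$, as required. If $k<\tau$, put
$u_l=\min\{n_l,c-n_l\}$, so that $\sum u_l\ge\tau$. Decrease the $u_l$ to
positive integers with sum $\tau$. This does not increase
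$\sum u_l(c-u_l)$, and the resulting value is at least
$c\tau-\tau(\tau-k+1)$. This proves~\eqref{eq:mod}.

\smallskip
\noindent\textbf{(ii)} If $t=0$, then $X<bE=X_Q$, which suffices. If $t>0$,
apply~\eqref{eq:mod} to the $k$ nonzero columns with $c=b$. We obtain
$X_Q-X\ge(k-1)\min\{t,h\}$. Now use $k\ge\max\{2,s+1\}$ and
$\min\{t,h\}\ge th/(b-1)$.

\smallskip
\noindent\textbf{(iii)} Let $X(c)$ be the largest sum of squares of a
partition of $E$ into parts at most $c$. By~\eqref{eq:mod},
$X(c)=cE-\tau(c-\tau)$, where $\tau$ is the distance from $E$ to the nearest
multiple of $c$. It is attained by taking as many parts equal to $c$ as
possible.

We first check that $X(b-1)\le X_0$. This is clear if $h\le s$. If
$h\ge s+1$, the extremal partition has $s$ parts $b-1$ and one part $t+s$.
Hence
\begin{equation}\label{eq:X0}
 bE-X_0=h(t+s),\qquad X_0-X(b-1)=s(h-s-1)\ge0,\qquad
 \kappa\le\frac{E^2}{X(b-1)}\le s+1 .
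\end{equation}

Suppose that $c=c_1\le b-1$. Then $E\le X\le X(c)\le X(b-1)\le X_0$. Let $k$
be the number of nonzero columns with sum less than $c$, so that $E\ge c+k$.
Put $\Delta=cE-X$ and $\omega=\tau(c-\tau)$. Since $d_1-d_c=k$, we have
\[
 cY-E^2=\sum_{i<j\le c}(d_i-d_j)^2\le k\sum_{i<j\le c}(d_i-d_j)=k\Delta .
\]
By~\eqref{eq:mod}, $\Delta\ge\omega$ and $(k-1)\omega\le c(\Delta-\omega)$.
Therefore
\[
 k\Delta-\omega\le(k+c)(\Delta-\omega)\le E(\Delta-\omega).
\]
It follows that
\[
 X(c)\,Y\le\frac{(cE-\omega)(E^2+k\Delta)}c
 \le E^3+E(k\Delta-\omega)\le E^3+E^2\bigl(X(c)-X\bigr).
\]
That is, $E^2(X-E)\le X(c)(E^2-Y)$. As $Y\le E^2$ and $X(c)\le X_0$, we
conclude that $(X,Y)\in\mathcal T_b$.

Finally, let the nonzero column sums be $b,1,\dots,1$ with $k\ge b$ ones.
Then $s\ge2$, so
\[
 X_0\ge(b-1)E-\frac{(b-3)^2}4\ge\frac{2bE}3 .
\]
Also, $X=bE-k(b-1)\le(b+1)E/2\le2bE/3$. Moreover,
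\[
 \frac{E^2-Y}{X-E}=\frac{b+2k}{b}\ge\frac{3E}{2b}\ge\kappa .
\]
Thus $(X,Y)\in\mathcal T_b$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Q}}

\begin{proof}
Put $\alpha=X_Q-X>0$, $\eta=X_Q+Y_Q-X-Y\ge0$ and
$\gamma=ths\le(b-1)\alpha$. From~\eqref{eq:f},
\[
 \lambda f=\mu\Bigl[y(\mu-b\lambda-E)-\lambda\mu-E\lambda-\frac{E^2}b\Bigr]
 +\lambda\Bigl[(bE-X)y-\Bigl(Y-\frac{E^2}b\Bigr)x\Bigr].
\]
Subtract~\eqref{eq:Qb}, and use $y=v+\lambda+b$ and $g=xv-2e$. We obtain
\begin{align*}
 \lambda f-f_Q
 &=(\alpha\lambda-\gamma)y-(\alpha-\eta)\lambda x-\gamma(\lambda+s+1)\\
 &=\alpha g+\eta\,\lambda x+\bigl((b-1)\alpha-\gamma\bigr)v
   +\bigl((2b-1)\alpha-2\gamma\bigr)\lambda
   +\bigl(2e\alpha-(b+s+1)\gamma\bigr).
\end{align*}
All five coefficients are nonnegative. For the last one, either $\gamma=0$,
or $s\ge1$ and $2e\ge b(b-1)+2sb\ge(b-1)(b+s+1)$. By~\eqref{eq:good},
$(\lambda f-f_Q)/f\succeq0$. This function is nonzero because $\alpha>0$.
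Lemma~\ref{lem:compare} gives the strict inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:far}}

We first give a criterion for real roots, which is also used in the next
subsection. From~\eqref{eq:f},
\[
 f(X,Y)\big|_{\lambda=-1}=bY-E^2-L(bE-X).
\]

\begin{lemma}\label{lem:real}
Let $X>0$ and $0<Y<EL$, and suppose that $f(X,Y)|_{\lambda=-1}\le0$. If
$XY\ge E^3$ or $X(L-E)\ge3E^2$, then $f(X,Y)$ has five real roots, and at
least two of them are positive.
\end{lemma}

\begin{proof}
Write $f=xA(\mu)-B(\mu)$, where $A=yw-Y$ and $B=\mu^2+E\mu+E^2+Xy$. The roots
of $A$ satisfy
\[
 0<\mu_-<\min\{E,L\}\le\max\{E,L\}<\mu_+ .
\]
Clearly $B(\mu_+)>0$. If $XY\ge E^3$, then
\[
 B(\mu_-)=\frac{\mu_-^3-E^3+XY}{\mu_--E}<0 .
\]
If $X(L-E)\ge3E^2$, then $B(\mu_-)<3E^2-X(L-E)\le0$.

Let $\ell_1<\ell_2<-1<0<\ell_3<\ell_4$ be the values of $\lambda$ at which
$\mu=\mu_\pm$. Then $f$ is negative at $\ell_1,\ell_4$ and positive at
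$\ell_2,\ell_3$. So it has a root in each of $(\ell_1,\ell_2)$,
$(\ell_3,\ell_4)$ and $(\ell_4,\infty)$. Since $f(-1)\le0$, it also has two
roots in $(\ell_2,\ell_3)$, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Equality in the last inequality of~\eqref{eq:box} defines the line through
$(E^2/a,aE)$ and $(bE,E^2/b)$. The segment between these points is a chord of
the hyperbola $XY=E^3$, and so lies above it. Hence
$Z(\phi)\le z_b(X,Y')$, where $(X,Y')$ is an interior point of the chord.

Along the chord, $f$ is a pencil with parameter $X$ and
$\delta=y-(a/b)x$. As $\delta(-1)=a-L\le0$, the quadratic $\delta$ has a real
root at most $-1$. At an interior point of the chord, $0<Y'<aE\le EL$ and
$f(-1)=(a-L)(bE-X)\le0$. Lemmas~\ref{lem:real} and~\ref{lem:pencil} now give
the result.
\end{proof}

\subsection{Proof of Lemma \ref{lem:near}}

\begin{proof}
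We have $1\le s\le b-1$. If $h\le s$, then $\kappa=E/(b-1)$. If $h\ge s+1$,
then $\kappa\le s+1$ by~\eqref{eq:X0}. In both cases
\begin{equation}\label{eq:kappa}
 \kappa\le b,\qquad \kappa b/2\le E\le\kappa(b-1).
\end{equation}
Put $\ell(X)=E^2-\kappa(X-E)$. Over $[E,X_0]$, the graph of $\ell$ is a chord
of the hyperbola $XY=E^3$. Therefore $Z(\phi)\le z_b(X,\ell(X))$.

Let $X_1=X_0$ if $h\ge s+1$, and $X_1=X_0+E/b$ if $h\le s$. Put
$Y_1=\ell(X_1)$. We first use Lemma~\ref{lem:Q} to show that
\begin{equation}\label{eq:end}
 z_b(X_1,Y_1)<Z(Q_b).
\end{equation}

If $h\ge s+1$, then \eqref{eq:X0} gives $X_Q-X_1=hs$ and
$bY_1-E^2=\kappa h(t+s)$. So the first two hypotheses of Lemma~\ref{lem:Q}
hold. The third follows from
\[
 b(X_Q+Y_Q-X_1-Y_1)=bhs+th-\kappa h(t+s)\ge hs(h-s-1)\ge0 .
\]

If $h\le s$, then $t\ge1$, $Y_1=E^2/b\le Y_Q$, and $X_Q-X_1=E(b-1)/b-th$. It
suffices to prove that
\[
 E(b-1)^2-thb(b-1+s)\ge0 .
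\]
For fixed $b$ and $h$, the left side is nondecreasing in $s$, since
$th\le(b-1)^2$. At $s=h$, it equals
\[
 b(b-1)^2+bh^2(h-1)-h(b-1)(2b-1).
\]
For $h=1$, this is $(b-1)(b^2-3b+1)>0$. For $h\ge2$, it is at least
$b(b-1-h)^2$. This proves~\eqref{eq:end}.

Along the graph of $\ell$, the polynomial $f$ is a pencil with parameter $X$
and
\[
 \delta=y-\kappa x=(\lambda+1)(\lambda-\kappa)+\kappa b-L .
\]

\noindent\textbf{Case 1. $L\le\kappa(b+2)$.}
This includes the case $L\le E$. We claim that $\delta/(wg)\succeq0$.

If $L\le\kappa b$, write
\[
 \delta=(\lambda+1)(\lambda-b)+(b-\kappa)(\lambda+1)+(\kappa b-L).
\]
The claim follows from \eqref{eq:good} and $(\lambda+1)/w\succeq0$.

If $L>\kappa b$, then $\delta(-1)<0<\delta(\kappa+2)$. So the roots of
$\delta$ satisfy $\sigma<-1<\sigma'<b+2$. The cubic $g$ has three real roots,
the largest exceeding $b$, because $g(-1)=bL-2E>0$ and $g(b)<0$. If
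$\sigma'>b$, then $y=\kappa x$ at $\sigma'$, and \eqref{eq:kappa} gives
\[
 g(\sigma')=\kappa(\sigma'-b)(\sigma'-b+1)-L-2E<6\kappa-2\kappa b\le0 .
\]
In any event, $\sigma'$ is less than the largest root of $g$.
By~\eqref{eq:basic}, $(\lambda-\sigma')/g\succeq0$ and
$(\lambda-\sigma)/w\succeq0$. This proves the claim.

By~\eqref{eq:good}, it follows that $\delta/f\succeq0$ along the segment.
Hence $z_b(X,\ell(X))$ is nondecreasing on $[E,X_1]$, and \eqref{eq:end}
gives $Z(\phi)<Z(Q_b)$.

\smallskip
\noindent\textbf{Case 2. $L>\kappa(b+2)$.}
Now $L>E+3\kappa$ by~\eqref{eq:kappa}, and $\delta$ has a root less than
$-1$. We check the hypotheses of Lemma~\ref{lem:real} on $[E,X_1]$. First,
$0<Y_1\le\ell(X)\le E^2<EL$. Next, the value $f(-1)$ is affine in $X$. At
$X=E$, it equals $(b-1)E(E-L)<0$. At $X=X_1$, it equals
$(\kappa-L)(bE-X_1)$ or $-L(bE-X_1)$, and so is again negative. Finally,
$X\ell(X)\ge E^3$ for $X\le X_0$, while $X(L-E)\ge3\kappa X_0=3E^2$ for
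$X\ge X_0$.

Thus Lemma~\ref{lem:pencil} applies on $[E,X_1]$. As $z_b(E,E^2)=Z(P_b)$, it
combines with~\eqref{eq:end} to give $Z(\phi)<\max\{Z(P_b),Z(Q_b)\}$ whenever
$X>E$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:W}}

Write $D=D_{n,e}$ and $e=\binom r2+p$ as in the introduction. For
$|V(R_e)|\le k<N$, partition $D$ into the joining vertex, a set of $k$
vertices containing $R_e$, and the rest. The quotient matrix has
characteristic polynomial
\begin{equation}\label{eq:quot}
 q_k(\lambda)=(\lambda-2e/k)(\lambda^2-N)-2e .
\end{equation}
Its roots are real and interlace the eigenvalues of $D$.

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Put $j=E/L\in[1,b)$. From~\eqref{eq:f}, we have $f(jE,EL)=\mu q$ and
$W_b=\lambda^{L-1}(\lambda+1)^{b-1}q$, where
\[
 q=(\lambda-b)\mu-(j+1)L(\lambda+1-b+j).
\]
Since $q(-1)>0$, $q(b-2)<0$ and $q(b)<0$, the roots of $q$ satisfy
\[
 \theta_3<-1<\theta_2<b-2<b<\theta .
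\]

\noindent\textbf{Case 1. $L\le b\theta$.}
By~\eqref{eq:f},
\[
 \frac{W_b-S_b}{W_b}=\frac{(b-j)E}{\lambda}\cdot\frac{\lambda-L/b}{q}.
\]
So \eqref{eq:basic} and Lemma~\ref{lem:compare} give $Z(W_b)<Z(S_b)$.

\smallskip
\noindent\textbf{Case 2. $L>b\theta$.}
The equation $q(\theta)=0$ can be written as
\[
 \theta^2=E+L+j\theta+\varepsilon,\qquad
 \varepsilon=\frac{(j+1)(b-j)\,\theta}{\theta+1-b+j}>0 .
\]
Hence $\theta^2>2L>2b\theta$, so that $\theta>2b$ and $L>2b^2$. Consequently,
\[
 \varepsilon<\frac{(b+1)^2}4\cdot\frac{2b}{b+2}<\binom b2+b,
\]
and so $\theta^2<N+e+j\theta$. We have $j\theta<E/b\le e/3$,
$(j-1)\theta\le E-L$ and $b\le\binom b2$. Therefore
\begin{equation}\label{eq:theta}
 0<\theta^2-N<\frac{4e}3,\qquad \theta^2-\theta<e+b+E\le2e .
\end{equation}
From $\binom{r+1}2>e>2b^2$, we get $r\ge2b$. From
$E\ge\binom r2-\binom b2\ge(r-b)^2/2$, we get $r-b<\sqrt2\,\theta<L/2$. Thus
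\[
 z:=N-r-1>L/2-1>b^2-1 .
\]

We first show that $\lambda_2(D)>\theta_2$. The graph $D$ has the induced
subgraph $K_1\vee(K_r\sqcup zK_1)$. By Proposition~\ref{prop:model}(i), the
roots of the cubic $(\lambda+1-r)(\mu-z)-\mu$ are eigenvalues of this
subgraph. The cubic is negative at $\lambda=r-1$. At $\lambda=b-2$, it
exceeds $3(b+1)(b-1)-(b-1)(b-2)>0$. So it has two roots greater than $b-2$,
and interlacing gives $\lambda_2(D)>b-2>\theta_2$.

Next we show that $\rho(D)>\theta$. Suppose that $\theta\ge\rho(D)$. Apply
Proposition~\ref{prop:model}(i) to the $r$-split of $R_{N,e}$. For that
split, $x,y,w$ are positive at $\theta$, and $f(\theta)\ge0$. So
$g(\theta)\ge0$ by~\eqref{eq:f}. Also, $q_{r+1}(\theta)\ge0$ by interlacing.
Thus
\[
 (\theta+1-r)(\theta^2-N)\ge2e,\qquad
 \Bigl(\theta-\frac{2e}{r+1}\Bigr)(\theta^2-N)\ge2e .
\]
With~\eqref{eq:theta}, these give $r+1<\theta+\frac12$ and
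$2e/(r+1)<\theta-\frac32$. Multiplying, we get
$2e<\theta^2-\theta-\frac34$, contrary to~\eqref{eq:theta}.

The polynomial $W_b$ has degree $n$, and
$q=\lambda^3-(b-1)\lambda^2-(N+E)\lambda+\cdots$. So the roots of $W_b$ have
sum $0$ and sum of squares $2m$, and \eqref{eq:shift} applies to $\phi_D$ and
$W_b$. The two preceding paragraphs show that $\xi\ge0$ on $(0,\infty)$ and
that $\xi$ is not identically zero there. Clearly $\xi\ge0$ to the left of
$\lambda_n(D)$.

The polynomial $W_b$ has exactly one root less than $-1$ and at most $b+1$
negative roots. The graph $D$ contains $K_{r+1}$, so it has at least
$r\ge b+1$ eigenvalues that are at most $-1$. Hence $\xi\le0$ on
$(\lambda_n(D),0)$.

Let $\Lambda(\tau)$ be the affine function that agrees with
$\exp(\beta\tau)$ at $\lambda_n(D)$ and at $0$. By strict convexity and the
signs just found,
\[
 Z(D)-Z(W_b)=\beta\int\xi(\tau)\bigl(\exp(\beta\tau)-\Lambda(\tau)\bigr)\,d\tau>0 .
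 \qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:second}}

\begin{proof}
Proposition~\ref{prop:model}(i), with $b=1$, gives
\[
 \phi_{V_{n,e}}=\lambda^{n-4}
 \bigl[(\lambda^2-N)(\lambda^2-e)-e(e+1+2\lambda)\bigr].
\]
The quartic factor is nonnegative at $0$ and negative at $\sqrt e$. Since
$V_{n,e}$ has at most two positive eigenvalues, $\theta=\lambda_2(V_{n,e})$
is a root of this factor in $[0,\sqrt e)$.

Let $k=|V(R_e)|$. If $k=3$, then $e=3$. If $k\ge4$, then
$e\ge\binom{k-1}2+1$. In both cases $k^2\le4e$. So $2e/k\ge\sqrt e$ and
$k<e+1\le N$. Therefore
\[
 \Bigl(\frac{2e}k-\theta\Bigr)(N-\theta^2)\ge(\sqrt e-\theta)(N-\theta^2)
 =\frac{e(e+1+2\theta)}{\sqrt e+\theta}>2e .
\]
Thus the cubic $q_k$ in~\eqref{eq:quot} is positive at $\theta$. It is
negative at $2e/k>\theta$, so it has two roots greater than $\theta$.
Interlacing gives $\lambda_2(D_{n,e})>\theta$.
\end{proof}

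\end{document}
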